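# The Ore elements of quantum matrices are the real dual canonical basis elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Škoda proved that the powers of a quantum minor form an Ore set in the algebra of quantum matrices. We determine all elements with this property when $q$ is not a root of unity. Up to central factors, they are exactly the real elements of the dual canonical basis. The result holds over every field, and for every quantum unipotent coordinate ring of symmetric Kac–Moody type.

## 1. Introduction

Call a nonzero element $f$ of a domain $A$ *left Ore* if its powers form a left Ore set. This means that for all $a\in A$ and $j\ge0$ there is an $n$ with $f^na\in Af^j$. Define *right Ore* symmetrically, and call $f$ *Ore* if it is both.

### Previous results

Škoda [Šk] proved that every quantum minor is Ore in the quantum matrix algebra. Launois, Lenagan and Nolan give another proof in [LLN, Theorem 11.21]. For flag minors of arbitrary finite type, the Ore property goes back to Joseph [Jo, 9.1.10]; see also Fryer and Yakimov [FY]. Goodearl and Yakimov [GY1] obtain Ore sets from distinguished clusters of quantum nilpotent algebras. More generally, the quantum Laurent phenomenon [BZ] easily implies that quantum cluster monomials are Ore, and we do not claim this as new.

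All of these are sufficient conditions. To my knowledge, no classification of the Ore elements was known, even for quantum matrices.

### Setting

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra, $w$ an element of its Weyl group, and $v$ an indeterminate. Let $\mathcal A$ be the standard $\mathbb Z[v^{\pm1}]$-form of the quantum unipotent coordinate ring $A_v(\mathfrak n(w))$. It is graded by the root lattice, and "homogeneous" refers to this grading.

Fix a quiver Hecke algebra $R$ of type $\mathfrak g$. Then $\mathcal A$ is the Grothendieck ring of a category $\mathcal C_w$ of finite-dimensional graded $R$-modules, closed under subquotients and the convolution product $\circ$ [KKOP, §2]. The classes of its self-dual simple objects form a basis $B$ of $\mathcal A$. An element $b\in B$ is *real* if $b^2\in v^{\mathbb Z}B$.

By the *symmetric case* we mean that $\mathfrak g$ is symmetric and $R$ is the standard symmetric quiver Hecke algebra in characteristic zero. Then $B$ is the dual canonical basis [VV, Ro, Ki].

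For any field $k$ and any $q\in k^\times$, put
$$A=k\otimes_{\mathbb Z[v^{\pm1}]}\mathcal A,\qquad v\mapsto q.$$
We regard $B$ also as a basis of $A$. Reality always refers to $\mathcal A$.

Quantum matrices belong to the symmetric case. Take $\mathfrak g=\mathfrak{sl}_{m+n}$ and let $w$ have inversion set $\{\varepsilon_i-\varepsilon_j:i\le m<j\}$. Then $A=\mathcal O_q(M_{m,n})$, with the dual PBW generators as matrix entries and the grading by row and column content. The quantum minors are real elements of $B$. See [GLS, §12], [Ki] and [KKKO, §9.1].

### New results

**Theorem A.** *In the symmetric case, suppose that $q$ is not a root of unity. For $0\ne f\in A$ the following are equivalent.*

1. *$f$ is left Ore or right Ore.*
2. *$f$ is Ore.*
3. *For each $a\in A$ there is a $d$ such that $f^{n+d}a\in Af^n$ and $af^{n+d}\in f^nA$ for all $n\ge0$.*
4. *$f=zb$, where $b\in B$ is real and $z$ is central in the skew field of fractions of $A$.*

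*The homogeneous Ore elements are exactly the nonzero scalar multiples of the real elements of $B$. The implications $(4)\Rightarrow(3)\Rightarrow(2)$ hold for every $q\neq0$.*

**Theorem B.** *Let $\mathfrak g$ be any symmetrizable Kac–Moody algebra and $R$ any quiver Hecke algebra of that type. If $q$ is not a root of unity, then $(1)\Rightarrow(4)$, and one can take $z\in k^\times$ when $f$ is homogeneous.*

Škoda's theorem is the implication $(4)\Rightarrow(2)$ for quantum minors. Theorem A also shows that the imaginary (that is, non-real) basis elements discovered by Leclerc [Le] are never Ore in the symmetric case.

We do not use the conjecture that every real element is a cluster monomial, which remains open [LP, Introduction]. In non-symmetric type we do not prove the converse of Theorem B.

The hypothesis on $q$ is needed. If $xy=qyx$ and $q$ has finite order $r>1$, then $(x+y)^r$ is central. So $x+y$ is Ore in the quantum plane, although it is not a central multiple of a monomial.

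Sufficiency (§5) is a short deduction from the R-matrix theory of Kang, Kashiwara, Kim and Oh. The main work is necessity (§4), which rests on two new results:

- An Ore element is determined by an upper bound on its Newton polytope (§2).
- Under the Feigin homomorphism, the elements of $B$ have distinct leading exponents for *every* monomial order (§3).

Section 6 gives applications, including $\mathcal O_q(GL_n)$ and $\mathcal O_q(SL_n)$.

## 2. Rigidity of Newton polytopes

For a polytope $P$ and a linear functional $\omega$, let $P^\omega$ be the face on which $\omega$ is maximal. An edge is a one-dimensional face, possibly $P$ itself.

**Lemma 2.1.** *Let $V$ be a finite-dimensional real vector space with a skew-symmetric form $\Omega$. Let $p\in V$, and let $Q\subseteq P$ be nonempty polytopes. Suppose each edge of $P$ is written as $E=[x_E,x_E+\epsilon_E]$ in such a way that:*

*(i) $\Omega(x_E,\epsilon_E)>0>\Omega(p,\epsilon_E)$;*

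*(ii) whenever $P^\omega=E$ and $Q^\omega=[u,u+\lambda\epsilon_E]$ with $\lambda\ge0$, we have*
$$\Omega(u,\epsilon_E)\le\lambda\,\Omega(x_E,\epsilon_E).$$

*Then $Q=P$.*

*Proof.* Suppose first that $Q$ meets an edge $E$, and choose $\omega$ with $P^\omega=E$. Then $Q^\omega=Q\cap E$. In (ii) we therefore have $\Omega(u,\epsilon_E)=\Omega(x_E,\epsilon_E)>0$, so $\lambda\ge1$ and $E\subseteq Q$. Since the edge graph of $P$ is connected,
$$\text{if $Q$ contains a vertex of $P$, then $Q=P$.}\tag{2.1}$$

We now use induction on $\dim P$. Dimension zero is trivial, so let $\dim P\ge1$.

The matrix $(\Omega(\epsilon_E,\epsilon_{E'}))$ is skew-symmetric, so the associated zero-sum game has value zero. By the minimax theorem, some convex combination $\xi$ of the $\epsilon_E$ satisfies
$$\Omega(\xi,\epsilon_E)\le0\quad\text{for all }E.$$
By (i), $\Omega(p,\xi)<0$, so $\xi\ne0$.

Let $t\ge0$ be maximal with $Q':=Q+t\xi\subseteq P$. By the choice of $\xi$, the pair $Q'\subseteq P$ still satisfies (ii). Since $\xi$ is parallel to the affine hull of $P$, maximality of $t$ implies that $Q'$ meets a proper face $P^\eta$. Thus $(Q')^\eta=Q'\cap P^\eta$.

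For any $\omega$ and all small $\delta>0$,
$$(P^\eta)^\omega=P^{\eta+\delta\omega},\qquad ((Q')^\eta)^\omega=(Q')^{\eta+\delta\omega}.$$
Hence the pair $(Q')^\eta\subseteq P^\eta$ inherits (i) and (ii). By induction, $P^\eta\subseteq Q'$. Applying (2.1) to $Q'$ gives $Q'=P$. Then $P-t\xi=Q\subseteq P$, which forces $t=0$. ∎

Let $K$ be a field, and let $q\in K^\times$ not be a root of unity. Let $\Gamma$ be a lattice with a nondegenerate skew-symmetric integer form $\Omega$. Consider a quantum torus
$$\mathcal T=\bigoplus_{u\in\Gamma}KX^u,\qquad X^uX^{u'}\in K^\times X^{u+u'},\qquad X^uX^{u'}=q^{\Omega(u,u')}X^{u'}X^u.$$

For $a\in\mathcal T$, let $\operatorname{Newt}(a)$ be the convex hull of the exponents occurring in $a$. Let $\operatorname{in}_\omega(a)$ be the sum of the terms on which $\omega$ is maximal. Since $\mathcal T$ is a domain, initial forms multiply and Newton polytopes add.

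For $f\neq0$ define
$$\mathcal E(f)=\{a\in\mathcal T:\text{ for every $j\ge 0$ there is an $n\ge0$ with }f^na\in\mathcal Tf^j\}.$$
This is a $K$-subspace containing $f$. It is a subalgebra, because $f^{n'}a'\in\mathcal Tf^j$ and $f^na\in\mathcal Tf^{n'}$ imply $f^naa'\in\mathcal Tf^j$. Also $\mathcal E(zf^s)=\mathcal E(f)$ for $z\in K^\times$ and $s\ge1$.

**Theorem 2.2.** *Suppose that $\mathcal E(f)$ contains monomials $X^{p_1},\dots,X^{p_s}$ whose exponents span $\Gamma\otimes\mathbb R$. If $g\in\mathcal E(f)$ and $\operatorname{Newt}(g)\subseteq\operatorname{Newt}(f)$, then $g\in Kf$.*

For cluster variables of rank three, a characterization by Newton polytopes was obtained by different methods in [LLS].

*Proof.* Put $P=\operatorname{Newt}(f)$. Let $E=P^\omega$ be an edge, $\gamma$ a primitive lattice vector parallel to $E$, and $y=X^\gamma$. Write
$$\operatorname{in}_\omega(f)=F(y)X^m,\qquad e=\Omega(m,\gamma).$$
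Note that $e=\Omega(x,\gamma)$ for every $x\in E$.

For a nonzero Laurent polynomial $G$, let $|G|$ be the number of its roots in $\overline K^\times$, counted with multiplicity. This is the lattice length of its Newton segment. In particular $|F|\ge1$.

*Step 1: a divisibility relation.* Put $F_n(y)=\prod_{i=1}^nF(q^{-ie}y)$. Then $\operatorname{in}_\omega(f^n)\in K^\times X^{nm}F_n(y)$.

Suppose $a\in\mathcal E(f)$ has initial form $G(y)X^u\neq 0$, and put $h=\Omega(u,\gamma)$. Take initial forms in an equation $f^na=a'f^j$ and move the invertible monomials aside. This gives
$$F_n(y)G(y)\in\mathcal T\,F_j(q^hy).$$
The torus is a free right $K[y^{\pm1}]$-module with a basis containing $1$. So for every $j$ there is an $n$ such that
$$F_j(q^hy)\ \text{ divides }\ F_n(y)G(y)\quad\text{in }K[y^{\pm1}].\tag{2.2}$$

*Step 2: $e\ne0$.* By nondegeneracy, some $a=X^{p_i}$ has $h\ne0$. If $e=0$, then (2.2) with $j=1$ says that $F(q^hy)$ divides $F(y)^n$. The nonempty finite set of roots of $F$ is then stable under multiplication by $q^{-h}$, which is impossible.

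From now on, choose the sign of $\gamma$ so that $e>0$.

*Step 3: every $a$ as in Step 1 satisfies*
$$h\,|F|\le e\,|G|.\tag{2.3}$$
This is trivial if $h\le0$. Suppose next that $h=re$ for an integer $r\ge1$. For $j>r$,
$$F_j(q^hy)=H(y)F_{j-r}(y),\qquad H(y)=\prod_{i=0}^{r-1}F(q^{ie}y).$$
Fix $\zeta\in\overline K^\times$. Since $q^e$ has infinite order, the nondecreasing sequence $\operatorname{ord}_\zeta F_n$ is eventually constant. Choose $j$ so large that $\operatorname{ord}_\zeta F_{j-r}$ equals this final value. Then (2.2) gives $\operatorname{ord}_\zeta H\le\operatorname{ord}_\zeta G$. Summing over $\zeta$ gives $r|F|\le|G|$, which is (2.3).

For general $h>0$, apply this case to $a^e\in\mathcal E(f)$. Its invariants are $eh$ and $e|G|$, so (2.3) follows.

*Step 4: conclusion.* Write $E=[x_E,x_E+\epsilon_E]$ with $\epsilon_E=|F|\gamma$. Applying (2.3) to $X^{p_i}$ gives $\Omega(p_i,\gamma)\le0$ for all $i$, and these numbers are not all zero. Hence $p=\sum_i p_i$ satisfies condition (i) of Lemma 2.1.

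If $g\ne0$, then (2.3) for $a=g$ is condition (ii) for $Q=\operatorname{Newt}(g)$, with $\lambda=|G|/|F|$. Thus every nonzero $g\in\mathcal E(f)$ whose Newton polytope lies in $P$ has Newton polytope equal to $P$.

Finally, choose $c\in K$ so that $g-cf$ has coefficient zero at some vertex of $P$. The preceding statement forces $g-cf=0$. ∎

## 3. Leading terms of simple modules

In §§3 and 4, $\mathfrak g$ and $R$ are arbitrary. Let $(\ ,\ )$ be the invariant form on the root lattice.

For $\beta$ of height $n$, the algebra $R(\beta)$ has the usual generators $e(\nu)$, $x_s$, $\tau_s$. Here $\nu$ runs over the words of weight $\beta$, and $\deg\tau_se(\nu)=-(\alpha_{\nu_s},\alpha_{\nu_{s+1}})$. We use three standard facts [KL].

- For any choice of a reduced expression for each $\pi\in S_n$, the elements $\tau_\pi x_1^{m_1}\cdots x_n^{m_n}e(\nu)$ form a basis of $R(\beta)$. Moreover $\tau_\pi e(\nu)=e(\pi\nu)\tau_\pi$.
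- The graded character of $M\circ N$ is the quantum shuffle product of the characters of $M$ and $N$.
- The nil-Hecke algebra $R(n\alpha_i)$ has a unique graded simple module up to shift. It is absolutely simple, and its graded dimension is the quantum factorial $[n]_i!$.

Fix a reduced word $\mathbf i=(i_1,\dots,i_\ell)$ for $w$. For $\mathbf a\in\mathbb N^\ell$ put
$$\mathbf i^{\mathbf a}=i_1^{a_1}\cdots i_\ell^{a_\ell},\qquad e_{\mathbf a}=e(\mathbf i^{\mathbf a}),\qquad \operatorname{wt}\mathbf a=\sum_ra_r\alpha_{i_r}.$$
For a finite-dimensional graded module $M$, the space $e_{\mathbf a}M$ is a module over $H_{\mathbf a}=\bigotimes_rR(a_r\alpha_{i_r})$. Therefore
$$\chi_{\mathbf a}(M):=\frac{\dim_v e_{\mathbf a}M}{\prod_r[a_r]_{i_r}!}\in\mathbb N[v^{\pm1}].$$

Define a bilinear form on $\mathbb Z^\ell$ and a quantum torus by
$$\theta(\mathbf a,\mathbf c)=\sum_r\tfrac12(\alpha_{i_r},\alpha_{i_r})a_rc_r+\sum_{r>s}(\alpha_{i_r},\alpha_{i_s})a_rc_s,\qquad X^{\mathbf a}X^{\mathbf c}=v^{-\theta(\mathbf a,\mathbf c)}X^{\mathbf a+\mathbf c}.$$
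The shuffle formula gives
$$\chi_{\mathbf d}(M\circ N)=\sum_{\mathbf a+\mathbf c=\mathbf d}v^{-\theta(\mathbf a,\mathbf c)}\chi_{\mathbf a}(M)\chi_{\mathbf c}(N).$$
The two sums in $\theta$ come from crossings within a block and crossings between blocks. Hence
$$\Phi([M])=\sum_{\mathbf a}\chi_{\mathbf a}(M)X^{\mathbf a}$$
is a ring homomorphism. It is the Feigin homomorphism.

**Theorem 3.1.** *Fix any total order on $\mathbb Z^\ell$ compatible with addition. Let $L$ be a graded simple module with $\Phi([L])\ne0$, and let $\mathbf a$ be the largest exponent in $\Phi([L])$. Then $\chi_{\mathbf a}(L)$ is a power of $v$, and $\mathbf a$ determines $L$ up to isomorphism and grading shift.*

For the lexicographic order this is the familiar string parametrization; compare [Ka]. The analogous property of theta functions is the *valuative independence* of [CMMM]. The maximum and minimum construction below is modelled on the sum and intersection argument for polytopes of submodules, as in [BKT].

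*Proof.* Put $\beta=\operatorname{wt}\mathbf a$ and $\nu=\mathbf i^{\mathbf a}$, and let $n$ be the length of $\nu$. Let $J$ be the two-sided ideal of $R(\beta)$ generated by the $e_{\mathbf c}$ with $\operatorname{wt}\mathbf c=\beta$ and $\mathbf c>\mathbf a$. We claim that
$$e_{\mathbf a}R(\beta)e_{\mathbf a}=H_{\mathbf a}+e_{\mathbf a}Je_{\mathbf a}.\tag{3.1}$$

Let $p:\{1,\dots,n\}\to\{1,\dots,\ell\}$ be the weakly increasing function that takes the value $r$ exactly $a_r$ times. Thus $\nu_s=i_{p(s)}$.

The left side of (3.1) is spanned by the basis elements $\tau_\pi x^{\mathbf m}e_{\mathbf a}$ with $\pi\nu=\nu$. If $p\circ\pi=p$, such an element lies in $H_{\mathbf a}$. Otherwise put
$$p^+(s)=\max\{p(s),p(\pi s)\},\qquad p^-(s)=\min\{p(s),p(\pi s)\},$$
and let $a^\pm_r$ be the number of $s$ with $p^\pm(s)=r$. Then
$$\mathbf a^++\mathbf a^-=2\mathbf a.$$
Since $p\circ\pi\ne p$, we have $\sum_sp^+(s)>\sum_sp^-(s)$, so $\mathbf a^+\ne\mathbf a^-$. Consequently one of $\mathbf a^\pm$ is strictly larger than $\mathbf a$. Call it $\mathbf c$, and call the corresponding function $p'$.

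Let $\rho\in S_n$ be the permutation with $\rho(s)<\rho(t)$ exactly when $(p'(s),s)<(p'(t),t)$ lexicographically. Since $\pi\nu=\nu$, we have $\nu_s=i_{p'(s)}$ for all $s$. Hence $\rho\nu=\mathbf i^{\mathbf c}$.

If $s<t$ and $\pi s<\pi t$, then $p'(s)\le p'(t)$, so $\rho s<\rho t$. Thus every inversion of $\rho$ is an inversion of $\pi$, and lengths add in the factorization $\pi=(\pi\rho^{-1})\rho$. Choose the reduced expression of $\pi$ accordingly. Then
$$\tau_\pi e_{\mathbf a}=\tau_{\pi\rho^{-1}}\,e_{\mathbf c}\,\tau_\rho e_{\mathbf a}\in J.$$
This proves (3.1).

By maximality of $\mathbf a$, we have $JL=0$. The nonzero space $e_{\mathbf a}L$ is a graded simple $e_{\mathbf a}R(\beta)e_{\mathbf a}$-module. By (3.1) it is simple over $H_{\mathbf a}$, so $\chi_{\mathbf a}(L)$ is a power of $v$.

Suppose $L'$ has the same largest exponent. Then $e_{\mathbf a}L\cong e_{\mathbf a}L'$ over $H_{\mathbf a}$, up to shift. By (3.1) this is an isomorphism over $e_{\mathbf a}R(\beta)e_{\mathbf a}$. A simple module is determined by any nonzero idempotent truncation, so $L\cong L'$ up to shift. ∎

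We need one published input about $\Phi$.

**Fact 3.2 (quantum Chamber Ansatz).** *Over $\mathbb Q(v)$, the map $\Phi$ is injective on $A_v(\mathfrak n(w))$, and its image contains monomials whose exponents span $\mathbb R^\ell$.*

Here is how this follows from the literature. By the De Concini–Procesi isomorphism of [KO, §4], the localization of $A_v(\mathfrak n(w))$ at the minors $D_{w\lambda,\lambda}$ is the quantum unipotent cell. The Feigin homomorphism embeds this localization in the quantum torus [Oy]. By the main theorem of [Oy], for each $r\le\ell$ the image contains a monomial with exponent of the form $(*,\dots,*,-1,0,\dots,0)$, with $-1$ in position $r$. The elements $\Phi(D_{w\lambda,\lambda})$ are units of the torus, hence scalar multiples of monomials. Clearing denominators gives Fact 3.2.

For $b\in B$, let $P_b$ be the Newton polytope of $\Phi(b)$ over $\mathbb Z[v^{\pm1}]$. Let $T$ be the quantum torus specialized to $k$ and $q$.

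**Corollary 3.3.** *For every field $k$ and every $q\in k^\times$, the map $\Phi:A\to T$ is injective. Its image contains monomials whose exponents span $\mathbb R^\ell$, and*
$$\operatorname{Newt}\Phi\Big(\sum_bc_bb\Big)=\operatorname{conv}\bigcup_{c_b\ne0}P_b.\tag{3.2}$$

*Proof.* By Fact 3.2, $\Phi(b)\ne0$ over $\mathbb Z[v^{\pm1}]$ for every $b\in B$. Order $\mathbb Z^\ell$ by a real linear functional $\omega$ that is injective on $\mathbb Z^\ell$. By Theorem 3.1, the $\Phi(b)$ have distinct leading exponents, and their leading coefficients specialize to powers of $q$.

So the largest term in a nontrivial linear combination cannot cancel. This proves injectivity, and shows that $\omega$ has the same maximum on both sides of (3.2). Such $\omega$ are dense, so (3.2) follows.

Now apply (3.2) over $\mathbb Q(v)$. Each monomial $X^{\mathbf a}$ in Fact 3.2 gives some $b$ with $P_b=\{\mathbf a\}$. Then $\Phi(b)\in v^{\mathbb Z}X^{\mathbf a}$, and this survives every specialization. ∎

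We identify $A$ with its image in $T$. In particular, $A$ is a domain of finite Gelfand–Kirillov dimension, so it has a skew field of fractions.

## 4. Ore elements are real

Assume that $q$ is not a root of unity. In $T$ we have
$$X^{\mathbf a}X^{\mathbf c}=q^{\Omega(\mathbf a,\mathbf c)}X^{\mathbf c}X^{\mathbf a},\qquad \Omega(\mathbf a,\mathbf c)=\theta(\mathbf c,\mathbf a)-\theta(\mathbf a,\mathbf c).$$
Let $\Gamma_0$ be the radical of $\Omega$, and choose a complement, so that $\mathbb Z^\ell=\Gamma_0\oplus\Gamma$. The subalgebra $Z=\bigoplus_{u\in\Gamma_0}kX^u$ is central. Let $K$ be its fraction field. Then
$$\mathcal T=K\otimes_ZT=\bigoplus_{u\in\Gamma}KX^u$$
is a quantum torus as in §2. The Newton polytope in $\mathcal T$ of an element of $T$ is the projection of its Newton polytope in $T$. Below, $\operatorname{Newt}$ refers to $T$ and $\mathcal E$ refers to $\mathcal T$.

The weight map is injective on $\Gamma_0$. Indeed,
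$$\theta(\mathbf a,\mathbf c)+\theta(\mathbf c,\mathbf a)=(\operatorname{wt}\mathbf a,\operatorname{wt}\mathbf c).$$
So $\mathbf a\in\Gamma_0$ and $\operatorname{wt}\mathbf a=0$ imply $\theta(\mathbf a,\cdot)=0$. The matrix of $\theta$ is triangular with positive diagonal, so $\mathbf a=0$.

**Proposition 4.1.** *Let $0\ne f\in A$ satisfy $A\subseteq\mathcal E(f)$.*

1. *If $b\in B$ and $P_b\subseteq\operatorname{Newt}(f)$, then $b\in K^\times f$. If $f$ is homogeneous, then $b\in k^\times f$.*
2. *If $f=b_1\cdots b_r$ with $b_i\in B$, then this product, computed in $\mathcal A$, lies in $v^{\mathbb Z}B$.*
3. *Every $b\in B$ occurring in the expansion of $f$ is real and lies in $K^\times f$.*

*Proof.* (1) By Corollary 3.3, $\mathcal E(f)$ contains monomials with spanning exponents. Theorem 2.2 gives $b\in K^\times f$.

If $f$ is homogeneous, then $b$ has the same weight as $f$, because $P_b\subseteq\operatorname{Newt}(f)$. Write $z_1b=z_2f$ with nonzero $z_1,z_2\in Z$, and choose a monomial $X^u$ occurring in $z_1$. Distinct monomials of $Z$ have distinct weights. Comparing homogeneous components therefore gives $c_1X^ub=c_2X^uf$ with $c_1\in k^\times$ and $c_2\in k$. Hence $b\in k^\times f$.

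(2) Both over $k$ and over $\mathbb Q(v)$, the product has Newton polytope $P_{b_1}+\dots+P_{b_r}$. By (3.2) over $\mathbb Q(v)$, every $c\in B$ occurring in the product in $\mathcal A$ satisfies $P_c\subseteq\operatorname{Newt}(f)$. By (1), each such $c$ lies in $k^\times f$ after specialization.

Since $B$ is linearly independent in $A$, only one $c$ occurs. Comparing leading terms by Theorem 3.1 shows that its coefficient is a power of $v$.

(3) By (3.2) and (1), $b\in K^\times f$. Therefore $\mathcal E(b^2)=\mathcal E(f)\supseteq A$. Apply (2) to $b^2$. ∎

**Proof of Theorem B.** If $f$ is left Ore, then $A\subseteq\mathcal E(f)$. Take any $b$ occurring in $f$. By Proposition 4.1, $b$ is real and $z=fb^{-1}$ lies in $K$, so $z$ is central in the skew field of fractions of $A$. If $f$ is homogeneous, then $z\in k^\times$.

If $f$ is right Ore, use the same proof with $\mathcal E(f)$ and Theorem 2.2 taken in the quantum torus $\mathcal T^{\mathrm{op}}$. ∎

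## 5. Real elements are Ore

We begin with a standard observation.

**Lemma 5.1.** *Let $D$ be a domain over a field $k$, and let $0\ne f\in D$. Suppose that every $a$ in a spanning set of $D$ satisfies a nontrivial relation*
$$\sum_{j=0}^{r}c_jf^{r-j}af^j=0,\qquad c_j\in k.\tag{5.1}$$
*Then $f$ satisfies condition (3) of Theorem A in $D$. In particular, $f$ is Ore.*

*Proof.* It suffices to treat a nonzero $a$ in the spanning set. After cancelling powers of $f$, we may assume $c_0c_r\ne0$, and then $r\ge1$.

Put $d=r-1$ and $W=\operatorname{span}\{f^{d-j}af^j:0\le j\le d\}$. The relation gives $fW=Wf$, so $f^nW=Wf^n$ for all $n$. Both $f^da$ and $af^d$ lie in $W$, which proves the claim. ∎

Now consider the symmetric case. For simple modules $M,S$ there is a nonzero homogeneous R-matrix $\mathbf r_{M,S}:M\circ S\to S\circ M$. Its degree is denoted $\Lambda(M,S)$. We use the following results of [KKKO, §§2–4, especially Theorem 4.1.1].

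- **(R1)** $\Lambda(M,S)+\Lambda(S,M)\in2\mathbb Z_{\ge0}$, and $\Lambda(M,S)\equiv(\operatorname{wt}M,\operatorname{wt}S)\pmod 2$.
- **(R2)** Suppose $M$ is real. Every composition factor $S'$ of $M\circ S$ or $S\circ M$ satisfies
$$\Lambda(M,S')\le\Lambda(M,S),\qquad\Lambda(S',M)\le\Lambda(S,M).$$
The first inequality is strict for composition factors of the kernel and cokernel of $\mathbf r_{M,S}$.

**Proposition 5.2.** *Let $M,N$ be simple with $M$ real. Put $\lambda=\Lambda(M,N)$ and $d=\frac12(\Lambda(M,N)+\Lambda(N,M))$. Let $\mathsf L$ and $\mathsf R$ be left and right multiplication by $[M]$. Then*
$$\prod_{j=0}^d\big(\mathsf L-v^{2j-\lambda}\mathsf R\big)[N]=0.$$

*Proof.* Let $U_j$ be the $\mathbb Z[v^{\pm1}]$-span of the classes of simple modules $S$ of weight $\operatorname{wt}N+j\operatorname{wt}M$ such that
$$\Lambda(M,S)\le\lambda-2j,\qquad\Lambda(S,M)\le\Lambda(N,M).$$
Then $[N]\in U_0$, and $U_{d+1}=0$ by (R1). The root lattice is even, so (R1) also gives $\Lambda(M,S)\equiv\lambda\pmod2$ for every simple $S$ of one of these weights.

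It suffices to show that $\mathsf L-v^{2j-\lambda}\mathsf R$ maps $U_j$ into $U_{j+1}$. Let $[S]$ be one of the generators of $U_j$.

If $\Lambda(M,S)<\lambda-2j$, then $\mathsf L[S]$ and $\mathsf R[S]$ both lie in $U_{j+1}$, by (R2) and parity. If $\Lambda(M,S)=\lambda-2j$, then
$$(\mathsf L-v^{2j-\lambda}\mathsf R)[S]=[\ker\mathbf r_{M,S}]-v^{2j-\lambda}[\operatorname{coker}\mathbf r_{M,S}].$$
This lies in $U_{j+1}$ by the strict inequality in (R2) and parity. ∎

**Proof of Theorem A.** Let $b$ be real. The relation in Proposition 5.2 is monic and defined over $\mathbb Z[v^{\pm1}]$. For every $k$, every $q\neq 0$ and every $a\in B$, it therefore specializes to a nontrivial relation (5.1) for $b$.

If $f=zb$ with $z$ central, multiplying that relation by $z^r$ gives the same relation for $f$. Lemma 5.1 now gives $(4)\Rightarrow(3)$. The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are immediate. Theorem B gives $(1)\Rightarrow(4)$ and the statement about homogeneous elements. ∎

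## 6. Applications

Throughout this section $q$ is not a root of unity. Škoda observed that a product of $q$-commuting quantum minors is Ore. The converse also holds.

**Corollary 6.1.** *In the symmetric case, a product $f=b_1\cdots b_r$ of real elements of $B$ is Ore if and only if the $b_i$ commute pairwise up to powers of $q$. This applies in particular to products of quantum minors.*

*Proof.* Write $b_i=[M_i]$. If $f$ is Ore, then $M_1\circ\dots\circ M_r$ is simple by Proposition 4.1(2). The Grothendieck ring is commutative at $v=1$, so every reordering of this convolution is simple. By exactness, $M_i\circ M_j$ is simple for all $i\ne j$. Hence $\mathbf r_{M_i,M_j}$ is an isomorphism, and $b_ib_j\in q^{\mathbb Z}b_jb_i$.

Conversely, suppose the $b_i$ commute up to powers of $q$. Given $a$ and $j$, apply the Ore property of $b_r,\dots,b_1$ in turn to obtain
$$b_1^{n_1}\cdots b_r^{n_r}a\in Ab_1^j\cdots b_r^j=Af^j.$$
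For large $n$ we have $f^n\in Ab_1^{n_1}\cdots b_r^{n_r}$. So $f$ is left Ore, and hence Ore. ∎

**Corollary 6.2.** *A nonzero element of $\mathcal O_q(GL_n)$ or $\mathcal O_q(SL_n)$ is Ore if and only if it has the form $z\bar b$. Here $\bar b$ is the image of a real dual canonical basis element of $\mathcal O_q(M_n)$, and $z$ is central in the skew field of fractions.*

*Proof.* The relations (5.1) pass to central localizations and to quotients, so sufficiency follows as in Theorem A.

For necessity, let $A=\mathcal O_q(M_n)$. The quantum determinant commutes with the monomials of Corollary 3.3, so it lies in $Z$. Thus $\mathcal O_q(GL_n)\subseteq\mathcal T$. After multiplying an Ore element $f$ of $\mathcal O_q(GL_n)$ by a power of the determinant, we have $f\in A$ and $A\subseteq\mathcal E(f)$. Proposition 4.1 applies.

There is an isomorphism $\mathcal O_q(GL_n)\cong\mathcal O_q(SL_n)[t^{\pm1}]$, with $t$ central, that sends each homogeneous $b\in A$ to $\bar bt^s$ for some $s$ [LS]. An Ore element $f$ of $\mathcal O_q(SL_n)$ stays Ore in this Laurent extension. The $GL_n$ case then shows that $f\bar b^{-1}$ is central for some real $b$. ∎

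Theorem B does not use R-matrices, and it has the following consequence. Take $k=\mathbb Q(v^{1/2})$ and $q=v$. Then $A$ is a quantum cluster algebra with homogeneous cluster variables [GLS, GY2].

**Corollary 6.3.** *For every symmetrizable $\mathfrak g$ and every quiver Hecke algebra $R$ of that type, each quantum cluster monomial of $A$ is a scalar multiple of the class of a real simple $R$-module.*

*Proof.* Let $f$ be a cluster monomial. By the quantum Laurent phenomenon [BZ], each $a\in A$ is a finite linear combination of Laurent monomials $x$ in a cluster of $f$. Each such $x$ satisfies $fx=c_xxf$ for a scalar $c_x$.

If $\mathsf L,\mathsf R$ denote left and right multiplication by $f$, then $\prod_x(\mathsf L-c_x\mathsf R)a=0$. So $f$ is Ore by Lemma 5.1, and Theorem B applies. ∎

In the symmetric case this recovers, up to the scalar, the theorem of [KKKO] on cluster monomials. The corresponding statement for the dual canonical basis in symmetrizable type is due to Qin [Qi].

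Finally, Škoda notes that his result covers only type A. Lemma 5.1 removes this restriction for all generalized minors, including those that are not flag minors.

**Proposition 6.4.** *Let $G$ be a simply connected semisimple group, and let $q$ be transcendental over $\mathbb Q$. Every generalized quantum minor $\Delta=\Delta_{u\lambda,u'\lambda}$, with $\lambda$ dominant and $u,u'$ in the Weyl group, is Ore in $\mathcal O_q(G)$.*

*Proof.* We use the Peter–Weyl decomposition [Jo, Chapter 9]. The domain $\mathcal O_q(G)$ is the direct sum of the spaces $C(\kappa)$ of matrix coefficients of the simple modules $V(\kappa)$. It is bigraded by weights, and
$$\dim C(\kappa)_{\mu,\mu'}=\dim V(\kappa)_\mu\dim V(\kappa)_{\mu'},\qquad C(\kappa)C(\kappa')\subseteq\bigoplus_{\kappa''\le\kappa+\kappa'}C(\kappa'').$$

Let $a\in C(\kappa)_{\mu,\mu'}$. The $r+1$ elements $\Delta^{r-j}a\Delta^j$ lie in
$$\bigoplus_{\delta\le\kappa}C(r\lambda+\delta)_{ru\lambda+\mu,\;ru'\lambda+\mu'},$$
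where $r\lambda+\delta$ runs over dominant weights. By Weyl invariance of weight multiplicities, the summand for $\delta$ has dimension at most
$$\mathsf p(\delta-u^{-1}\mu)\,\mathsf p(\delta-u'^{-1}\mu'),$$
where $\mathsf p$ is Kostant's partition function. Only the finitely many $\delta$ with $u^{-1}\mu\le\delta\le\kappa$ contribute.

The total dimension is therefore bounded independently of $r$. For large $r$ we obtain a relation (5.1), and Lemma 5.1 applies. ∎

## References

- [BKT] P. Baumann, J. Kamnitzer, P. Tingley, *Affine Mirković–Vilonen polytopes*, Publ. Math. IHÉS 120 (2014).
- [BZ] A. Berenstein, A. Zelevinsky, *Quantum cluster algebras*, arXiv:math/0404446.
- [CMMM] M.-W. Cheung, T. Magee, T. Mandel, G. Muller, *Valuative independence and cluster theta reciprocity*, preprint (2025).
- [FY] S. Fryer, M. Yakimov, *Separating Ore sets for prime ideals of quantum algebras*, arXiv:1602.05052.
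- [GLS] C. Geiss, B. Leclerc, J. Schröer, *Cluster structures on quantum coordinate rings*, arXiv:1104.0531.
- [GY1] K. Goodearl, M. Yakimov, *Quantum cluster algebra structures on quantum nilpotent algebras*, arXiv:1309.7869.
- [GY2] K. Goodearl, M. Yakimov, *Integral quantum cluster structures*, Duke Math. J. 170 (2021).
- [Jo] A. Joseph, *Quantum Groups and Their Primitive Ideals*, Springer, 1995.
- [Ka] K. Kaveh, *Crystal bases and Newton–Okounkov bodies*, arXiv:1101.1687.
- [Ki] Y. Kimura, *Quantum unipotent subgroup and dual canonical basis*, Kyoto J. Math. 52 (2012).
- [KKKO] S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, *Monoidal categorification of cluster algebras*, J. Amer. Math. Soc. 31 (2018); arXiv:1801.05145.
- [KKOP] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Monoidal categories associated with strata of flag manifolds*, arXiv:1708.04428.
- [KL] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I, II*, Represent. Theory 13 (2009); Trans. Amer. Math. Soc. 363 (2011).
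- [KO] Y. Kimura, H. Oya, *Twist automorphisms on quantum unipotent cells and dual canonical bases*, arXiv:1701.02268.
- [Le] B. Leclerc, *Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$*, Transform. Groups 8 (2003).
- [LLN] S. Launois, T. Lenagan, B. Nolan, *Total positivity is a quantum phenomenon: the grassmannian case*, arXiv:1906.06199.
- [LLS] K. Lee, L. Li, R. Schiffler, *Newton polytopes of rank 3 cluster variables*, arXiv:1910.14372.
- [LP] K.-H. Lee, E. Park, *Imaginary elements and crystals for quantum groups*, arXiv:2610.32040.
- [LS] T. Levasseur, J. T. Stafford, *The quantum coordinate ring of the special linear group*, J. Pure Appl. Algebra 86 (1993).
- [Oy] H. Oya, *The Chamber Ansatz for quantum unipotent cells*, arXiv:1702.00383.
- [Qi] F. Qin, *Dual canonical bases and quantum subgroups*, arXiv preprint (2020).
- [Ro] R. Rouquier, *Quiver Hecke algebras and 2-Lie algebras*, Algebra Colloq. 19 (2012).
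- [Šk] Z. Škoda, *Every quantum minor generates an Ore set*, arXiv:math/0604610.
- [VV] M. Varagnolo, E. Vasserot, *Canonical bases and KLR-algebras*, J. Reine Angew. Math. 659 (2011).
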